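# JUMPING LINES OF MULTIPLIER IDEALS

Claude

*Autonomous unpublished manuscript*

## Introduction

Our aim is to enlarge the set of roots of a Bernstein–Sato polynomial that can be read off from multiplier ideals. Ein, Lazarsfeld, Smith and Varolin [13, Theorem B] proved that $b_f(-\xi)=0$ for every jumping coefficient $\xi\in(0,1]$ of a polynomial $f$. Budur, Mustaţă and Saito [4, Theorem 2] extended this to the jumping coefficients $\xi<\operatorname{lct}(\mathfrak a)+1$ of any ideal $\mathfrak a$. We insert a variable power of an arbitrary second ideal in the *numerator* of the integrals that define multiplier ideals. The jumping coefficients then move along line segments, and we show that these segments, when prolonged, point at roots of $b_{\mathfrak a}(s)$. The roots so obtained need not be jumping coefficients, they need not lie in the range above, and they come with a lower bound for their multiplicity.

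To be precise, let $X$ be a smooth irreducible complex affine variety of dimension $d$, and let $\mathfrak a,\mathfrak q\subseteq\mathcal O(X)$ be non-zero ideals, with $\mathfrak a$ proper. Write $|\mathfrak a|^2=\sum|f_i|^2$ for a choice of generators, and similarly for $\mathfrak q$. For $0\ne h\in\mathcal O(X)$ and $\lambda\ge0$ put
$$c_h(\lambda)=\sup\Big\{c\ \Big|\ \frac{|h|^2\,|\mathfrak q|^{2\lambda}}{|\mathfrak a|^{2c}}\ \text{ is locally integrable on }X\Big\}.$$
The numbers $c_h(0)$ are the jumping coefficients of $\mathfrak a$, and $c_1(0)=\operatorname{lct}(\mathfrak a)$. Each function $c_h$ is concave and piecewise linear.

**Definition.** If $c_h(\lambda)=\xi+\kappa\lambda$ on an open interval $I$, we call $c=\xi+\kappa\lambda$ a *jumping line* of $\mathfrak a$, and $\xi$ its *intercept*. Its *order* is the largest number of divisors which compute $c_h$ on $I$ and have a point in common, on a log resolution of $\mathfrak a\cdot\mathfrak q\cdot(h)$.

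**Theorem A.** *Consider a jumping line with intercept $\xi$ and order $m$. Fix $\lambda\in I$ and put $k=\lfloor c_h(\lambda)-c_1(\lambda)\rfloor$. Then*
$$(s+\xi)^m\quad\text{divides}\quad b_{\mathfrak a}(s)\,b_{\mathfrak a}(s+1)\cdots b_{\mathfrak a}(s+k).$$
*In particular, $-\xi$ is a root of $b_{\mathfrak a}(s)$ of multiplicity at least $m$ if either $c_h(\lambda)<c_1(\lambda)+1$ or $\xi<\operatorname{lct}(\mathfrak a)+1$.*

The second assertion follows from the first because the largest root of $b_{\mathfrak a}(s)$ is $-\operatorname{lct}(\mathfrak a)$ [4]. When $\mathfrak q=\mathcal O(X)$ all the lines are horizontal, and one recovers the theorems of [13] and [4]. There is no hypothesis on $\mathfrak q$, although $b_{\mathfrak a}(s)$ does not depend on it.

For ordinary jumping coefficients the range can be widened further.

**Theorem B.** *Let $\xi=c_h(0)$ be a jumping coefficient of $\mathfrak a$. If some divisor $G$ computing it satisfies $\operatorname{ord}_G(h)<\operatorname{ord}_G(\mathfrak a)$, then $b_{\mathfrak a}(-\xi)=0$.*

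The inequality is automatic when $\xi<\operatorname{lct}(\mathfrak a)+1$.

Suitable choices of $\mathfrak q$ in Theorem A give explicit families of roots. We write $A(G)$ for the log discrepancy of a prime divisor $G$ over $X$.

**Corollary C.** *Let $\operatorname{ord}_G$ be a Rees valuation of $\mathfrak a$. Then*
$$-\frac{A(G)+\operatorname{ord}_G(h)}{\operatorname{ord}_G(\mathfrak a)}$$
*is a root of $b_{\mathfrak a}(s)$ for every $h$ with $\operatorname{ord}_G(h)<\operatorname{ord}_G(\mathfrak a)$.*

Theorem A has no converse in general (Remark 1.5), but there is one for products of linear ideals. Let $L_1,\dots,L_p\subsetneq\mathbf C^d$ be linear subspaces of any dimensions, with repetitions allowed. If $W$ is an intersection of some of them, put
$$[W]=\{i\mid L_i\supseteq W\},\qquad N_W=\#[W],\qquad r_W=\operatorname{codim}W.$$
Call $W$ *irreducible* if $[W]$ cannot be split into two non-empty parts whose intersections have codimensions adding up to $r_W$.

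**Corollary D.** *Let $\mathfrak a$ be the product of the ideals of the $L_i$. Then the numbers*
$$-j/N_W\qquad(W\text{ irreducible},\quad r_W\le j<r_W+N_W)$$
*are roots of $b_{\mathfrak a}(s)$. They include every root greater than $-\operatorname{lct}(\mathfrak a)-1$, and the largest root in each class modulo $\mathbf Z$.*

For principal ideals, several recent papers produce roots that are not jumping coefficients. Davis and Yang [9] developed multivariate $V$-filtrations and proved the $n/d$ conjecture for hyperplane arrangements. Budur, Shi and Zuo [6] obtained roots from the log canonical modification. The number $n/d$ and the ratios attached to the divisors on that modification are intercepts with $h=1$ (see §5 and Example 1.4). Thus Theorem A puts them in one family with the roots of [13] and [4].

Blanco [3] has finer results for plane curves, and all roots are known for monomial ideals [5]. Bath [2] determined the roots in $[-1,0)$ for tame hyperplane arrangements. Budur, van der Veer and Van Werde [7] related the jumping walls of mixed multiplier ideals to Bernstein–Sato ideals. That result does not formally yield roots of $b_f(s)$, since specializing a multivariable functional equation gives only a multiple of $b_f(s)$. Thresholds with an ideal in the numerator appear in [14].

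Like Kashiwara [15] and Lichtin [18], we push forward lattices from a resolution. The main point is that the logarithmic Akizuki–Nakano theorem makes this push-forward strictly injective, even after a twist by $\mathfrak q$. Without the twist, such lattices describe the $V$-filtration (compare [8]), and the twisted ones are close in spirit to the filtrations of [9]. We treat ideals by deformation to the normal cone, as in [4]. The bound on multiplicities uses Saito's theory and the integration by parts of [16] and [13].

Section 1 contains examples, and the lattices are studied in §2. In §3 we prove Theorem B, and Theorem A apart from the multiplicities, which occupy §4. The corollaries are deduced in §5.

## 1. Definition and Examples

Let $X'\to X$ be a log resolution of $\mathfrak a\cdot\mathfrak q$. By change of variables,
$$c_h(\lambda)=\min_G\ \frac{A(G)+\operatorname{ord}_G(h)+\lambda\operatorname{ord}_G(\mathfrak q)}{\operatorname{ord}_G(\mathfrak a)},\tag{1}$$
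where $G$ runs over the prime divisors on $X'$ with $\operatorname{ord}_G(\mathfrak a)>0$. A divisor attaining the minimum is said to *compute* $c_h(\lambda)$.

**Remark 1.1.** If $c_h$ is linear on the open interval $I$, a divisor computing it at one point of $I$ computes it on all of $I$. So the intercept is $(A(G)+\operatorname{ord}_Gh)/\operatorname{ord}_G\mathfrak a$ for any such $G$. If $X'$ also resolves $h$, integration in local coordinates gives, for $\lambda\in I$ and any large compact set $\Sigma\subseteq X$,
$$\int_\Sigma\frac{|h|^2|\mathfrak q|^{2\lambda}}{|\mathfrak a|^{2t}}\ \asymp\ \big(c_h(\lambda)-t\big)^{-m}\qquad\text{as }t\uparrow c_h(\lambda).\tag{2}$$
Hence the order $m$ does not depend on the resolution. □

**Example 1.2** (A plane curve). Take $f=x^7+x^5y^2+y^{12}$ near the origin, and $\mathfrak q=(x,y^2)$. As $f$ is non-degenerate, a toric resolution gives
$$c_1(\lambda)=\min\Big\{1,\frac{2+\lambda}7,\frac{3+2\lambda}{12}\Big\},\qquad c_x(\lambda)=\min\Big\{1,\frac{3+\lambda}7,\frac{5+2\lambda}{12}\Big\}.$$
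Near $\lambda=2$ the middle terms are the smallest, so $-\frac27$ and $-\frac37$ are roots of $b_f(s)$. The jumping coefficients below $1$ have the form $\min\{\frac{i+j}7,\frac{2i+j}{12}\}$ with $i,j\ge1$ [13, Examples 1.8 and 1.11]. Neither $\frac27$ nor $\frac37$ is among them. □

**Example 1.3** (An ideal of finite colength). Let $\mathfrak m=(x_1,\dots,x_5)$ and $\mathfrak a=x_1\mathfrak m^2+\mathfrak m^7$. The jumping coefficients are
$$\min\Big\{\frac{v_1+\dots+v_5}3,\ \frac{5v_1+v_2+\dots+v_5}7\Big\}\qquad(v_i\ge1),$$
so $\operatorname{lct}(\mathfrak a)=\frac97$. The order at the origin is a Rees valuation, and Corollary C gives the roots $-\frac53,-2,-\frac73$. Here $\frac53$ is not a jumping coefficient. The number $\frac73$ is one, with $h=x_1^2$. It exceeds $\operatorname{lct}(\mathfrak a)+1$, but Theorem B applies to it. □

**Example 1.4** (The log canonical modification). Let $\mathfrak a=(f)$, and let $(X^c,\Delta^c)$ be the log canonical modification of $(X,\operatorname{div}(f)_{\rm red})$ [19]. Then $R=K_{X^c/X}+\Delta^c$ is ample. Fix a component $E$ of $\Delta^c$, and let $\mathcal I$ be the ideal of the union of the other components.

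Choose $l$ such that $lR$ is Cartier and $\mathcal I(lR)$ is globally generated. Then choose $a$ such that $\mathfrak q=f^a\cdot\Gamma(\mathcal I(lR))$ lies in $\mathcal O(X)$. For $\lambda=1/l$ and any $G$,
$$A(G)+\lambda\operatorname{ord}_G\mathfrak q-\lambda a\operatorname{ord}_Gf=\big(A(G)-\operatorname{ord}_GR\big)+\lambda\operatorname{ord}_G\mathcal I .$$
Both terms on the right are non-negative, and both vanish for $G=E$. If both vanish and $\operatorname{ord}_Gf>0$, then $E$ is the only component containing the centre of $G$, and $A(G)/\operatorname{ord}_Gf=A(E)/\operatorname{ord}_Ef$. So this ratio is an intercept of $c_1$. □

**Remark 1.5** (Roots that are not intercepts). Suppose that $S=\operatorname{div}(f)$ is prime and $(X,S)$ is log canonical. Then $S$ computes every $c_h(\lambda)$, so all intercepts are integers. This applies to $f=x^2+y^2+z^2$, for which $-\frac32$ is a root. □

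## 2. Logarithmic Lattices

Let $Y$ be a smooth irreducible variety of dimension $n$ with a projective morphism $z=(z_1,\dots,z_e):Y\to\mathbf C^e$, and put $u=z_e$. We assume:

- $D=\operatorname{div}(u)=\sum N_iE_i$ has simple normal crossing support $\Delta$;
- $\Delta$ supports an ample divisor;
- $U=Y\setminus\Delta$ is finite over $\{u\ne0\}\subseteq\mathbf C^e$, and hence affine.

By adding a multiple of $D$, the coefficients of the ample divisor can be made all negative or all positive.

Introduce variables $s$ and $\eta=(\eta_1,\dots,\eta_e)$, and set
$$\theta=s\,\frac{du}u+\sum\eta_j\,dz_j .$$
For an integral divisor $B=\sum B_iE_i$, consider the complexes
$$C(B)=\big(\Omega_Y^\bullet(\log\Delta)(-B)[s,\eta],\ d+\theta\wedge\big),\qquad K(B)=\big(\Omega_Y^\bullet(\log\Delta)(-B)[s,\eta],\ \theta\wedge\big).$$
The first is the de Rham complex of the expressions $\varphi\cdot u^s\exp(\eta\cdot z)$. Put
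$$H(B)=\mathbf H^n(Y,C(B)),\qquad M=H^n\big(\Omega^\bullet(U)[s,\eta],\ d+\theta\wedge\big).$$
Restriction to $U$ gives a map $H(B)\to M$.

The operators $\eta_j$ and $z_j+\partial/\partial\eta_j$ commute with the differential. They generate a Weyl algebra $\mathcal D$, so $H(B)$ and $M$ are $\mathcal D[s]$-modules. The operator
$$T:\varphi(s,\eta)\mapsto u\,\varphi(s+1,\eta)$$
also commutes with the differential, and it maps $C(B)$ isomorphically onto $C(B+D)$.

Let $F_lC(B)$ consist of the $p$-forms of degree at most $l+p-n$ in $(s,\eta)$. Then $F_{-1}=0$ and $\operatorname{gr}C(B)=K(B)$. Write $F_lH(B)$ and $F_lM$ for the induced filtrations.

**Lemma 2.1.** *Multiplication by $N_is+B_i$ is locally homotopic to zero on $C(B)/C(B+E_i)$. Consequently, if $B\le B'$, the cokernel of $H(B')\to H(B)$ is killed by a product of factors $s+a/N_i$ with $a\in\mathbf Z$ and $B_i\le a<B_i'$.*

*Proof.* Take local coordinates adapted to $\Delta$ with $E_i=\{y=0\}$, and let $\delta=y\,\partial/\partial y$. Contraction with $\delta$ is a homotopy from $\operatorname{Lie}_\delta+\theta(\delta)$ to zero. On the quotient complex this operator is $B_i+N_is$. So a power of $N_is+B_i$ kills the hypercohomology of the quotient. For the second statement, pass from $B$ to $B'$ one component at a time. □

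The main technical result is the following.

**Proposition 2.2.** *Assume that $U\to\{u\ne0\}$ is a closed embedding, and that $B$ is the round-up of a semiample $\mathbf Q$-divisor supported on $\Delta$. Then there are natural injections*
$$\operatorname{gr}H(B)\hookrightarrow\mathbf H^n(Y,K(B))\hookrightarrow\operatorname{gr}M .$$
*In particular $H(B)\to M$ is injective, and $F_lH(B)=H(B)\cap F_lM$.*

We use the logarithmic Akizuki–Nakano theorem in the following form [1, Corollary 2.1.2]. If $L$ is an ample $\mathbf Q$-divisor supported on $\Delta$, then
$$H^q\big(Y,\Omega_Y^p(\log\Delta)(\lceil L\rceil-\Delta)\big)=0\qquad\text{for }p+q>n.\tag{3}$$

*Proof of Proposition 2.2.* Adding a small ample divisor with negative coefficients does not change a round-up. So $B$ is the round-up of an ample divisor. By (3), the complex $K'=K(\Delta-B)$ satisfies
$$\mathbf H^j(K')=0\qquad\text{for }j>n.$$

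View $K(B)$ and $K'$ as Koszul complexes on $Y\times\mathbf C^{e+1}$. This variety is projective over $\operatorname{Spec}P$, where $P=\mathbf C[z,s,\eta]$. The hypercohomology groups are therefore finite $P$-modules, supported on the image of the zero locus of the logarithmic form $\theta$.

We bound the dimension of this image. Over $U$ the $dz_j$ generate $\Omega^1_U$, so the zero locus is a vector bundle of rank $e+1-n$ and has dimension $e+1$. Over an open stratum $S$ of $\Delta$, the vanishing of the residues forces $s=0$, and then $\sum\eta_jdz_j$ vanishes on the tangent space of $S$. Thus the Liouville form of $T^*\mathbf C^e$ pulls back to zero on each component of this part of the zero locus. Its image is therefore isotropic, of dimension at most $e$. In sum, the supports have codimension at least $e$ in $\operatorname{Spec}P$, and no component of codimension $e$ lies in $\{u=0\}$.

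The wedge product identifies $K(B)$ with $\mathcal Hom(K',\omega_Y[s,\eta])[-n]$. Grothendieck duality gives
$$\mathbf H^i(K(B))=\operatorname{Ext}_P^{\,i+e-2n}\big(\mathbf R\Gamma(K'),P\big).$$
The groups $\operatorname{Ext}^a_P(\mathbf H^j(K'),P)$ vanish unless $a\ge e$ and $j\le n$. It follows that
$$\mathbf H^i(K(B))=0\quad(i<n),\qquad\mathbf H^n(K(B))=\operatorname{Ext}^e_P\big(\mathbf H^n(K'),P\big).$$

The last module equals $\operatorname{Hom}_P(\mathbf H^n(K'),P/J)$, where $J$ is generated by a regular sequence of length $e$ annihilating $\mathbf H^n(K')$. Its associated primes thus have height $e$ and lie in the support of $\mathbf H^n(K')$. None of them contains $u$. Hence $\mathbf H^n(Y,K(B))$ injects into its localization $\mathbf H^n(U,K(B))$.

Finally, since $\mathbf H^{n-1}(K(B))=0$, the sequences
$$0\to\mathbf H^n(F_{l-1}C(B))\to\mathbf H^n(F_lC(B))\to\mathbf H^n(\operatorname{gr}_lC(B))$$
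are exact. The same holds on the affine variety $U$, where the last map is also surjective. So $\mathbf H^n(U,K(B))=\operatorname{gr}M$, and the Proposition follows. □

## 3. Bernstein–Sato Polynomials

We first recall the definition from [4]. Let $f_1,\dots,f_r$ generate $\mathfrak a$, and let $\delta$ be the delta function of their graph in $X\times\mathbf C^r$. Then $b=b_{\mathfrak a}$ is the monic polynomial of least degree such that
$$b\Big(-\sum\partial_{t_i}t_i\Big)\delta\ \in\ \sum_{|\alpha|>|\beta|}\mathcal D_X\,\partial_t^\beta t^\alpha\,\delta .\tag{4}$$

To prove Theorem A we may shrink $X$ around the image of a point where $m$ computing divisors meet. This preserves $c_h|_I$ and $m$, can only increase $c_1$, and replaces $b$ by a factor. A similar remark applies to Theorem B. So we assume that $X$ has étale coordinates $x_1,\dots,x_d$.

Consider the deformation to the normal cone
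$$Z=\operatorname{Spec}\mathcal O(X)[u,f_1/u,\dots,f_r/u],\qquad U=\{u\ne0\}=X\times\mathbf C^*.$$
Put $n=d+1$ and $\omega=dx_1\wedge\dots\wedge dx_d\wedge du/u$. Embed $Z$ in $\mathbf C^e$ by the functions $z_i=f_i/u$ for $i\le r$, followed by generators of $\mathcal O(X)$, and finally $z_e=u$. This defines a module $M$ as in §2. Let $\mathcal N_j\subseteq M$ be the image of $u^j\mathcal O(Z)[s,\eta]\,\omega$.

**Lemma 3.1.** *One has $b(s+j)\,\mathcal N_j\subseteq\mathcal N_{j+1}$ for every $j\ge0$.*

*Proof.* Identify $\delta$ with $\exp(\tau\cdot f)$, where $t_i$ acts as $\partial/\partial\tau_i$ and $\partial_{t_i}$ as $-\tau_i$. Then (4) becomes
$$b\Big(\sum\tau_i\partial_{\tau_i}\Big)\exp(\tau\cdot f)=\sum_{\beta,\gamma}\partial_x^\gamma\big(g_{\beta\gamma}\,\tau^\beta\exp(\tau\cdot f)\big),\qquad g_{\beta\gamma}\in\mathfrak a^{|\beta|+1}.$$
Substitute $\tau_i=\eta_i/u$. The Euler operator becomes $-u\partial_u$, and $g_{\beta\gamma}\tau^\beta$ becomes an element of $u\,\mathcal O(Z)[\eta]$.

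Now multiply by $u^s\exp(\sum_{j>r}\eta_jz_j)\,\omega$. The vector fields $u\partial_u$ and $\partial_{x_i}$ preserve $\omega$, so we may integrate by parts modulo exact forms. The left side gives $b(s)[\omega]$ plus an element of $\mathcal N_1$. The right side gives an element of $\mathcal N_1$. Hence $b(s)[\omega]\in\mathcal N_1$.

Since $\mathcal N_0=\mathcal D[s]\cdot[\omega]$ and $\mathcal N_1$ is a $\mathcal D[s]$-module, we get $b(s)\mathcal N_0\subseteq\mathcal N_1$. Apply $T^j$. □

Choose a positive integer $\nu$ at least as large as all the slopes $\operatorname{ord}_G\mathfrak q/\operatorname{ord}_G\mathfrak a$ in (1), and put
$$\mathfrak q'=\mathfrak q\,\mathcal O(Z)+(u^\nu).$$
By successive blow-ups with centres over $\{u=0\}$, we obtain a resolution $Y\to Z$ satisfying the assumptions of §2, with $\mathfrak q'\mathcal O_Y=\mathcal O_Y(-Q)$ and $Q=\sum Q_iE_i$. For rational $t$ and $\lambda\ge0$ the divisor $tD-\lambda Q$ is semiample, so Proposition 2.2 applies to its round-up.

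**Lemma 3.2.** *For $h\ne0$, $\lambda\ge0$ and $t>0$, the density*
$$|\mathfrak q'|^{2\lambda}\,|u|^{-2t}\,|h\omega|^2\tag{5}$$
*is locally integrable on $Y$ if and only if $t<c_h(\lambda)$. Equivalently, $h\omega$ is a section of $\Omega^n_Y(\log\Delta)(-\lceil tD-\lambda Q\rceil)$ if and only if $t\le c_h(\lambda)$. In the situation of (2), the integral of (5) over a large compact set is at least a positive constant times $(c_h(\lambda)-t)^{-m}$.*

*Proof.* The map $Y\to Z$ is proper. So it suffices to integrate over the regions
$$x\in\Sigma,\qquad|\mathfrak a|(x)/R\le|u|\le R,$$
with $\Sigma\subseteq X$ compact and $R$ large. The integral of $|u|^{-2t}|du/u|^2$ over such an annulus is comparable to $|\mathfrak a|^{-2t}$, locally uniformly in $t>0$.

Now $|\mathfrak q'|^{2\lambda}\asymp|\mathfrak q|^{2\lambda}+|u|^{2\nu\lambda}$. The first term gives the integral in (2). The second is integrable when $t<c_h(0)+\nu\lambda$, and this bound is at least $c_h(\lambda)$ by the choice of $\nu$.

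Finally, let $a_i$ be the order of $h\omega$ along $E_i$ as a logarithmic form. Then (5) is locally integrable exactly when $a_i>tN_i-\lambda Q_i$ for all $i$. This gives the reformulation. □

*Proof of Theorem A, first part.* Write $c=c_h(\lambda)=\xi+\kappa\lambda$. The inequality $c<c_1(\lambda)+k+1$ persists when $\lambda$ is moved slightly. So we may assume that $\lambda$ is positive and rational, and that
$$cN_i-\lambda Q_i=\xi N_i+\lambda(\kappa N_i-Q_i)$$
is not an integer unless $\kappa N_i=Q_i$. Take a rational $c'$ slightly larger than $c$, with $c'<c_1(\lambda)+k+1$, and set
$$B=\lceil cD-\lambda Q\rceil,\qquad B'=\lceil c'D-\lambda Q\rceil .$$
Then $B'-B$ is reduced, and $B_i=\xi N_i$ for each of its components. By Proposition 2.2 we have $H(B')\subseteq H(B)\subseteq M$. By Lemma 2.1, a power of $s+\xi$ kills $H(B)/H(B')$.

Lemma 3.2, applied to $h$ and to $1$, shows that $[h\omega]\in H(B)$ and $\mathcal N_{k+1}\subseteq H(B')$. Lemma 3.1 then gives
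$$b(s)\cdots b(s+k)\,[h\omega]\in H(B').$$
Let $l$ be the multiplicity of $-\xi$ as a root of this product. The other factors act invertibly on $H(B)/H(B')$. Therefore
$$(s+\xi)^l[h\omega]\ \in\ H(B')\cap F_lM=F_lH(B').$$
Passing to $\operatorname{gr}_l$ and using both injections of Proposition 2.2, we find that
$$s^l\,h\omega\ \in\ \operatorname{Im}\big(\mathbf H^n(K(B'))\to\mathbf H^n(K(B))\big).\tag{6}$$

If $l=0$, this says that $h\omega$ is a section of $\Omega^n_Y(\log\Delta)(-B')$, contrary to Lemma 3.2. So $l\ge1$. In §4 we deduce from (6) that $l\ge m$. □

*Proof of Theorem B.* Take $\mathfrak q=\mathcal O(X)$ and put $N=\operatorname{ord}_G\mathfrak a$. Let $y$ be an equation of $G$ on a small open set $X''\subseteq X'$ meeting $G$. Setting $u=y^Nv$ defines a birational morphism $X''\times\mathbf C^*\to Z$, where $v$ is the coordinate on $\mathbf C^*$.

Choose $Y$ so that the divisor $\{y=0\}$ appears as a component $E$ of $\Delta$. Along $E$ the function $u$ has order $N$. As logarithmic forms, $h\omega$ has order $\xi N$, while $u\omega$ has order $A(G)+N>\xi N$.

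Remove the other components of $\Delta$ from $Y$ and from $E$, obtaining $Y^\circ$ and $E^\circ$, and specialize to $s=-\xi$. By the homotopy of Lemma 2.1, the inclusions $C(\xi NE)\subseteq C(aE)$ for $a<\xi N$ become quasi-isomorphisms on $Y^\circ$. Letting $a\to-\infty$ gives
$$M/(s+\xi)M=\mathbf H^n\big(Y^\circ,\ C(\xi NE)|_{s=-\xi}\big).$$
The connection $d-\xi\,du/u$ on $\mathcal O(-\xi NE)$ has no pole along $E^\circ$. It restricts there to a flat line bundle $\mathcal L$ with finite monodromy. Taking residues defines a map
$$\operatorname{Res}:M/(s+\xi)M\longrightarrow\mathbf H^{n-1}\Big(E^\circ,\ \big(\Omega^\bullet_{E^\circ}\otimes\mathcal L[\eta],\ \nabla+\textstyle\sum\eta_jdz_j\wedge\big)\Big),$$
which kills $\mathcal N_1$. Since $b(s)[h\omega]\in\mathcal N_1$, it suffices to show that $\operatorname{Res}[h\omega]\ne0$.

The target is the zeroth $\mathcal D$-module direct image of $\omega_{E^\circ}\otimes\mathcal L$ on $\mathbf C^e$. Restrict to a small smooth dense open subset $W$ of $z(E^\circ)$. There, under Kashiwara's equivalence, this direct image is $\omega_W$ tensored with the Gauss–Manin bundle of the middle $\mathcal L$-cohomology of the fibres. Our element is given by the classes of the non-zero top-degree forms that the residue of $h\omega$ induces on the fibres.

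By Lemma 3.2, $h\omega$ is a section of $\Omega^n_Y(\log\Delta)(-\lceil\xi D\rceil)$, and $E$ is projective over $\mathbf C^e$. Hence, on a finite étale cover trivializing $\mathcal L$, these forms have at most logarithmic poles at infinity. A non-zero logarithmic form has non-zero cohomology class [11, Corollaire 3.2.13]. □

**Remark 3.3.** If $G$ computes a jumping line, then $\operatorname{ord}_Gh/\operatorname{ord}_G\mathfrak a\le c_h(\lambda)-c_1(\lambda)$ on $I$. We do not know whether the hypothesis $\operatorname{ord}_Gh<\operatorname{ord}_G\mathfrak a$ of Theorem B suffices for every jumping line. □

## 4. Multiplicities

To finish the proof of Theorem A we exploit the fact that the differential of $K(B)$ is $\mathcal O_Y$-linear. Relation (6) can therefore be multiplied by a root of a function, which removes the twist by $Q$. So we first treat the untwisted case.

**Proposition 4.1.** *Let $Y$ be as at the beginning of §2, let $0<c<c'$ be rational, and let $\sigma$ be a section of $\Omega^n_Y(\log\Delta)(-\lceil cD\rceil)$. Suppose that*
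$$s^l\sigma\in\operatorname{Im}\big(\mathbf H^n(K(\lceil c'D\rceil))\to\mathbf H^n(K(\lceil cD\rceil))\big).$$
*Then for every $\phi\in C_c^\infty(\mathbf C^e)$, the quantity $(c-t)^l\int_U\phi\,|u|^{-2t}|\sigma|^2$ stays bounded as $t\uparrow c$.*

We recall what is needed about the $V$-filtration. The direct image $\mathcal M$ of $\omega_U$ on $\mathbf C^e$ underlies a mixed Hodge module, and $u$ acts invertibly on it. After the usual change of sides, $M=\mathcal M[s]u^s$ is its direct image under the graph of $u$. Here $T$ is the graph coordinate and $s=-\partial_TT$. Index the $V$-filtration so that $s+\alpha$ is nilpotent on $\operatorname{gr}_V^\alpha M$. Index the Hodge filtration $F^H$ so that over $\{u\neq0\}$ it is the filtration $F$ of §2. We use three facts.

(a) If $\mu\in V^{>c}M$, then $p(s)\mu\in\sum_{j\ge1}\mathcal D[s]T^j\mu$ for some polynomial $p$ whose roots are all less than $-c$ [20].

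(b) For $c>0$, an element of $V^cM$ lies in $F_j^H$ as soon as it does so over $\{u\ne0\}$. Moreover $T:F_j^HV^c\to F_j^HV^{c+1}$ is bijective [21, §3.2].

(c) For $c>0$, the map $(s+c)^l$ on $\operatorname{gr}_V^cM$ is strict: its image meets $F^H_{j+l}$ in $(s+c)^lF_j^H$.

For $c\le1$, fact (c) holds because the logarithm of unipotent monodromy is a morphism of mixed Hodge modules from the nearby cycles to their Tate twist [22]. For larger $c$ it then follows from (b).

*Proof of Proposition 4.1.* We first check that for rational $t>0$ the image $\Lambda$ of $H(\lceil tD\rceil)$ in $M$ lies in $V^tM$. The $P$-module $\mathbf H^n(K(\lceil tD\rceil))$ is finite, so $\Lambda$ is finitely generated over $\mathcal D[s]$. Hence $\Lambda\subseteq V^\alpha M$ for some $\alpha$. By Lemma 2.1, $\Lambda/T\Lambda$ is killed by a polynomial with all roots at most $-t$. If $\alpha<t$, this polynomial is invertible on $\operatorname{gr}^\alpha_VM$, so $\Lambda\subseteq V^{>\alpha}M$. The claim follows because $V$ is discrete.

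Next, apply (3) to the sum of $-c'D$ and a small ample divisor with positive coefficients. This gives $\mathbf H^{n+1}(K(\lceil c'D\rceil))=0$. Hence every class of degree $l$ in $\mathbf H^n(K(\lceil c'D\rceil))$ lifts to $\mathbf H^n(F_lC(\lceil c'D\rceil))$. The hypothesis therefore gives an equation in $M$
$$(s+c)^l[\sigma]=\mu'+\mu'',$$
where $\mu'$ comes from $H(\lceil c'D\rceil)$ and $\mu''$ comes from $F_{l-1}H(\lceil cD\rceil)$.

By the first paragraph and (b), we have $\mu'\in V^{>c}M$ and $\mu''\in F^H_{l-1}V^cM$. By (c), the class of $(s+c)^l[\sigma]$ in $\operatorname{gr}^c_VM$ lies in $(s+c)^lF^H_{-1}=0$. So (a) applies, and yields a polynomial $p$ with $p(-c)\ne0$ such that
$$p(s)(s+c)^l[\sigma]=[u\,g(z,s,\eta)\,\sigma]\tag{7}$$
for some polynomial $g$.

To an element $\sigma'\,\psi(s,\eta)$, with $\sigma'\in\Omega^n(U)$ and $\psi$ a polynomial, assign the function
$$\int_U|u|^{2s}\,\big(\psi(s,\partial/\partial z)\phi\big)\ \sigma'\wedge\bar\sigma\qquad(\operatorname{Re}s\gg0).$$
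By Stokes' theorem this depends only on the class in $M$. For the right side of (7) the integral converges and is holomorphic when $\operatorname{Re}s>-c-\frac12$. For the left side it converges when $\operatorname{Re}s>-c$, and equals
$$p(s)(s+c)^l\int_U\phi\,|u|^{2s}\,\sigma\wedge\bar\sigma .$$
Letting $s\downarrow-c$ proves the Proposition. □

*Proof of Theorem A, conclusion.* Return to (6), and write $\lambda=a/a'$ with $a,a'$ positive integers. The ideal $\mathfrak q'^{\,a}$ has no zeroes on $U$. By Bertini's theorem it has a finite set of generators each of which cuts out a smooth (possibly empty) divisor on $U$.

Let $g$ be one of these generators, and let $\tilde Z$ be an irreducible component of $\{w^{a'}=g\}\subseteq Z\times\mathbf C$. It is finite over $Z$, and smooth where $u\neq0$. Blowing up over $\{u=0\}$, we obtain a resolution $\tilde Y$ of $\tilde Z$ which maps to $Y$. With the same functions $z_1,\dots,z_e$, it satisfies the assumptions at the beginning of §2. Write $\tilde D$ for the divisor of $u$ on $\tilde Y$.

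The divisor of $w$ is at least the pull-back of $\lambda Q$. So pulling back forms and multiplying by $w$ defines compatible maps of complexes
$$K(B)\to K_{\tilde Y}(\lceil c\tilde D\rceil),\qquad K(B')\to K_{\tilde Y}(\lceil c'\tilde D\rceil).$$
By (6), the form $\sigma=wh\omega$ satisfies the hypothesis of Proposition 4.1. Hence
$$(c-t)^l\int_U\phi\,|g|^{2/a'}|u|^{-2t}|h\omega|^2$$
stays bounded as $t\uparrow c$. Summing over the generators replaces $|g|^{2/a'}$ by a function comparable to $|\mathfrak q'|^{2\lambda}$. The last assertion of Lemma 3.2 now gives $l\ge m$. □

## 5. Rees Valuations and Linear Subspaces

Both corollaries come from choosing $\mathfrak q$ so that a prescribed divisor computes a jumping line along which $c_h<c_1+1$.

*Proof of Corollary C.* Let $X^+$ be the normalized blow-up of $\mathfrak a$, and write $\mathfrak a\mathcal O_{X^+}=\mathcal O(-R)$. Then $-R$ is ample and $G$ is a component of $R$. Choose a closed set $S\subseteq\operatorname{Supp}R$ which contains the other components but not $G$. Take it large enough that, near $G\setminus S$, both $X^+$ and $G$ are smooth, and $K_{X^+/X}$ and $\operatorname{div}(h)$ are multiples of $G$.

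For $l\gg0$ the sheaf $\mathcal I_S(-lR)$ is globally generated. Let $\mathfrak q\subseteq\mathcal O(X)$ be its ideal of global sections. For a divisor $G'$ occurring in (1),
$$\operatorname{ord}_{G'}\mathfrak q=l\operatorname{ord}_{G'}\mathfrak a+\operatorname{ord}_{G'}\mathcal I_S .$$
So the smallest slope in (1) is $l$, and it occurs exactly when the centre of $G'$ is not contained in $S$. For such $G'$ put $a=\operatorname{ord}_{G'}(G)$. Since $(X^+,G)$ is log canonical near $G\setminus S$, we have
$$A(G')\ge aA(G),\qquad\operatorname{ord}_{G'}h=a\operatorname{ord}_Gh,\qquad\operatorname{ord}_{G'}\mathfrak a=a\operatorname{ord}_G\mathfrak a .$$
Thus for $\lambda\gg0$ the divisor $G$ computes both $c_h(\lambda)$ and $c_1(\lambda)$. Their difference is $\operatorname{ord}_Gh/\operatorname{ord}_G\mathfrak a<1$, and Theorem A applies. □

*Proof of Corollary D.* Let $\mathfrak p_i$ be the ideal of $L_i$. The minimal wonderful model [10] is a log resolution of all the $\mathfrak p_i$. Its boundary divisors $G_W$ are indexed by the irreducible $W$, and $A(G_W)=r_W$. The order of $\mathfrak p_i$ along $G_W$ is $1$ for $i\in[W]$ and $0$ otherwise. Put
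$$\Pi=\Big\{t\in\mathbf R^p\ \Big|\ \sum_{i\in[W]}t_i\le r_W\ \text{ for all irreducible }W\Big\}.$$
The sets $[W]$ are the inseparable flats of the polymatroid $S\mapsto\operatorname{codim}\bigcap_{i\in S}L_i$. By a theorem of Edmonds [12], each of these inequalities defines a facet. So for a given irreducible $W$ there is a rational point $t^0\in\Pi$ at which only the inequality for $W$ is an equality.

Given $r_W\le j<r_W+N_W$, choose $S\subsetneq[W]$ with $j-r_W$ elements, and let $\mathbf 1_S$ be its indicator vector. Let $h$ be a product of general linear forms, one from $\mathfrak p_i$ for each $i\in S$. Choose rational $c,\lambda>0$ and a vector $a$ of positive integers with
$$c\,\mathbf 1-\lambda a=t^0+\mathbf 1_S,$$
and set $\mathfrak q=\prod\mathfrak p_i^{a_i}$. By (1),
$$c_h(\lambda')=\max\{c'\mid c'\mathbf 1-\lambda'a-\mathbf 1_S\in\Pi\},\qquad c_1(\lambda')=\max\{c'\mid c'\mathbf 1-\lambda'a\in\Pi\}.$$

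Hence $c_h(\lambda)=c$, and near $\lambda$ the function $c_h$ is computed by $G_W$, with intercept $j/N_W$. Since $S\ne[W]$, the point $t^0+\mathbf 1_S-(1-\varepsilon)\mathbf 1$ lies in $\Pi$ for small $\varepsilon>0$. So $c_1(\lambda)>c-1$, and Theorem A shows that $-j/N_W$ is a root.

In the other direction, Lee [17] has extended the estimate of Lichtin [18] to ideals. Given a log resolution of $\mathfrak a$, every root of $b_{\mathfrak a}(s)$ has the form $-(A(G)+i)/\operatorname{ord}_G\mathfrak a$ for a divisor $G$ on it and an integer $i\ge0$. So every root is $-j/N_W$ with $W$ irreducible and $j\ge r_W$. If $j\ge r_W+N_W$, this root is at most $-\operatorname{lct}(\mathfrak a)-1$, and by what we have just proved it is not the largest root in its class modulo $\mathbf Z$. □
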